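\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\step}[2]{\smallskip\noindent$\diamond$ {\sc Step #1.} {\it #2}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\title[Non-uniqueness for strongly singular alignment]{Alignment with strongly singular communication: non-uniqueness and failure of the micro-to-macro mean-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

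\begin{document}

\begin{abstract}
We prove that the Cauchy problem for the pressureless fractional Euler-alignment system is ill-posed in every dimension $d\ge2$ and for every singularity exponent $\alpha\in[d,d+2)$. We construct compactly supported data with uncountably many global weak solutions, all of which satisfy the energy equality and have Lipschitz velocity at positive times. For $\alpha>d$ the data and the solutions are H\"older continuous, with exponents arbitrarily close to the scale-invariant ones. For the same data the singular Cucker-Smale particle system has no deterministic mean-field limit: independent initial conditions lose propagation of chaos in arbitrarily short time, along every subsequence. Non-uniqueness (for atomic densities) and the loss of chaos also hold for nonlinear velocity couplings with $2\le p\le\alpha+2$. The construction uses two velocity directions, and we show that one is not enough: for linear coupling and unidirectional velocity, the empirical density converges for every non-atomic, compactly supported initial density.
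\end{abstract}

\maketitle

\section{Introduction}

For $p\ge2$ and $\alpha>0$ put $\Gamma(z,w):=|z|^{-\alpha}|w|^{p-2}w$. This paper concerns the pressureless $p$-Euler-alignment system
\begin{equation}\label{e:macro}
\left\{\begin{array}{l}
\partial_t\rho+\operatorname{div}_x(\rho u)=0,\\[2pt]
\displaystyle\partial_t(\rho u)+\operatorname{div}_x(\rho u\otimes u)=\int_{\R^d}\Gamma\big(y-x,u(y)-u(x)\big)\rho(y)\rho(x)\dd y
\end{array}\right.
\end{equation}
for the density $\rho$ and the velocity $u$ of a crowd of agents in $\R^d$. The communication is called strongly singular if $\alpha\ge d$. For $p=2$ and $d<\alpha<d+2$ the force is a density-weighted fractional Laplacian of order $\alpha-d$, and \eqref{e:macro} is known as the fractional Euler-alignment system.

Strong singularity prevents collisions of agents and forces their velocity distribution to be monokinetic. One may therefore hope that it makes the multi-dimensional Cauchy problem well-posed for general data. Our first result shows that it does not.

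\begin{theo}\label{t:nonunique}
Let $d\ge2$ and $\gamma\in(0,1)$, and consider either of the following cases:
\begin{enumerate}
\item $p=2$ and $d\le\alpha<d+2$;
\item $\alpha\ge2$ and $2\le p\le\alpha+2$.
\end{enumerate}
There exist a compactly supported $\rho_0\in\mathcal P(\R^d)$ and $u_0\in C^\gamma_c(\R^d;\R^d)$ for which \eqref{e:macro} has uncountably many global weak solutions in the sense of Definition \ref{d:weak}, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each solution satisfies the energy equality for all $t\ge0$.
\item On $\spt\rho_t$, the velocity is bounded in $C^\gamma$ uniformly in $t\ge0$, and is Lipschitz for each $t>0$.
\item Two of the solutions have different densities at a sequence of times tending to $0$.
\item In case (1), $\rho_t$ is absolutely continuous, and $\rho_0,u_0$ are smooth outside the origin. If moreover $\alpha>d$, then $\sup_{t\ge0}\|\rho_t\|_{C^{\gamma(\alpha-d)}(\R^d)}<\infty$. In case (2), $\rho_t$ is a countable sum of atoms.
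\end{enumerate}
\end{theo}

For $p=2$ the system is invariant under $(\rho,u)\mapsto(L^{d-\alpha}\rho(t,Lx),L^{-1}u(t,Lx))$, which preserves $\dot C^{\alpha-d}\times\dot C^1$. The exponents in the theorem are thus arbitrarily close to the critical ones. Note also that uniqueness fails without any anomalous dissipation and without loss of H\"older regularity.

In one dimension the fractional Euler-alignment system is globally well-posed for smooth periodic data without vacuum \cite{DKRT,ST}. In higher dimensions global smooth solutions are known for small data \cite{DMPW,Sh} and for unidirectional flows, see \cite{TX} and the references there. For general data, {\sc Fabisiak and Peszek} \cite{FP} and {\sc Choi, Fabisiak and Peszek} \cite{CFP} obtain weak solutions as subsequential mean-field limits when $d\le\alpha\le p\le\alpha+2$, conditionally if $\alpha=p$. The latter paper lists multi-dimensional well-posedness for $p=2$ among the main open problems of the field. Theorem \ref{t:nonunique} settles the uniqueness part of this problem in the negative, in the class of solutions used there. It also covers all the exponents of \cite[Theorem 1.1]{CFP} with $d\ge2$. Our data contain vacuum and are not smooth at one point. We make no claim about smooth data, or about existence for arbitrary data.

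When uniqueness fails, it is natural to ask the underlying microscopic model to select a solution. That model is the $p$-Cucker-Smale system
\begin{equation}\label{e:micro}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j\ne i}\Gamma(x_j-x_i,v_j-v_i),\qquad i=1,\dots,N.
\end{equation}
If $\alpha\ge1$, $2\le p\le\alpha+2$ and the initial positions are distinct, then \eqref{e:micro} has a unique global classical solution, which is free of collisions (\cite[Theorem 1.2]{CFP}; \cite{CCMP} for $p=2$). Write $\rho^N_t:=\frac1N\sum_i\delta_{x_i(t)}$. Our second result says that no selection takes place, even for the most natural preparation of the particles.

\begin{theo}\label{t:chaos}
Let $d\ge2$, $\gamma\in(0,1)$, $\alpha\ge2$ and $2\le p\le\alpha+2$. There exist a compactly supported probability density $\rho_0$ and $u_0\in C^\gamma_c(\R^d;\R^d)$, both smooth outside the origin, and times $t_k\searrow0$ with the following property. If $x_1(0),\dots,x_N(0)$ are independent with law $\rho_0$ and $v_i(0)=u_0(x_i(0))$, then for each $k$ no subsequence of $\{\rho^N_{t_k}\}_N$ converges in probability to a deterministic measure. In case (1) of Theorem \ref{t:nonunique}, one can take the same datum in both theorems.
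\end{theo}

\begin{rem}
Convergence of empirical measures to a deterministic limit is equivalent to propagation of chaos \cite{Sz}, so chaos is lost instantly. The velocity $u_0$ takes values in a plane. For $p=2$ this is optimal: if $u_0$ takes values in a line, then $\rho^N_t$ converges for every non-atomic, compactly supported $\rho_0$, see Proposition \ref{p:uni}.
\end{rem}

\subsection{Uniqueness and mean-field limits in alignment dynamics}
The linear particle model goes back to {\sc Cucker and Smale} \cite{CS}, and its singular version to {\sc Ha and Liu} \cite{HL}. For regular weights, particles converge to a Lipschitz solution of the Euler-alignment system as long as one exists \cite{CC}, and weak-strong uniqueness holds even among measure-valued solutions \cite{GRSW}. For bounded or weakly singular weights, a unique entropy solution is selected by particle dynamics in one dimension \cite{LT} and for unidirectional flows \cite{AL}. In the opposite direction, convex integration gives infinitely many weak solutions for regular weights \cite{CFGS}; see \cite{TMB} for weights of Bessel type. We know of no earlier example of non-uniqueness with energy equality, or of loss of chaos from independent data, for $\alpha\ge d$.

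The work closest to ours is that of {\sc Bressan and Nguyen} \cite{BN} on sticky particles, which corresponds to \eqref{e:macro} without the force. From it we borrow the idea of a chain of encounters accumulating at $t=0$, in which one encounter can knock a particle away from the next, and the idea of replacing point masses by bumps. Their examples rest on exact collisions and on the discontinuity of the sticky dynamics. Neither is available here, since agents never collide, finite systems depend smoothly on the data, and all agents interact at all times. A dichotomy between even and odd scales also underlies the non-uniqueness result \cite{CP} for the Navier-Stokes equations, through a different mechanism.

\subsection{A cascade of near-collisions}
Our datum consists of tight clusters, numbered by $k\ge k_0$, whose masses and speeds decay geometrically. Cluster $k$ is aimed to fly past cluster $k+1$ at time $t_k$, and past cluster $k-1$ at the later time $t_{k-1}$. The relative velocities in consecutive fly-bys are perpendicular. Alignment during one fly-by therefore changes the distance of closest approach in the next. In suitable units these distances obey
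\begin{equation}\label{e:heur}
y_k\approx1+q^{-k}\,y_{k+1}^{1-\alpha}
\end{equation}
with a small $q>0$. A close passage makes the next one distant, and a distant passage leaves the next one close. The recursion runs from $k=\infty$ downwards, and the datum supplies no starting value for it. An approximation by finitely many clusters supplies one through the parity of the last cluster. For a random sample of particles this parity is random.

The paper is arranged as follows. Section \ref{sec:prelim} contains the weak formulation, the initial data and a class of approximate systems that serves for both theorems. In Section \ref{sec:cascade} we justify \eqref{e:heur}, uniformly in the number of clusters. In Section \ref{sec:nonunique} we show that smooth clusters stay regular for all times and prove Theorem \ref{t:nonunique}. Section \ref{sec:mf} contains the proof of Theorem \ref{t:chaos} and the unidirectional result. A coercivity estimate is postponed to the Appendix.

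\subsection*{Notation}
Convergence of measures is narrow convergence, $F_\#\pi$ is the pushforward of $\pi$ by $F$, and $B$ is the open unit ball of $\R^d$. For $s\in[1,2)$, $C^s$ means $C^{1,s-1}$. The constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $d,\alpha,p,\gamma$, unless stated otherwise. The integer $k_0$ is large in terms of these four parameters. By $o(1)$ we denote a scalar or vector that tends to $0$ as $k_0\to\infty$, uniformly in time and in all other indices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weak formulation}
We use the notion of solution from \cite[Section 2]{CFP}, on every bounded time interval and with the sign dictated by \eqref{e:macro}. Primes denote evaluation at $x'$.

\begin{definition}\label{d:weak}
A global weak solution of \eqref{e:macro} with datum $(\rho_0,u_0)$ consists of a narrowly continuous curve $\rho_t\in\mathcal P(\R^d)$, with supports bounded locally uniformly in $t$, and a bounded Borel velocity $u$, such that the following hold.
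\begin{enumerate}[label=(\roman*)]
\item For a.a.\ $t>0$,
\[
\int|u|^2\dd\rho_t+\int_0^t\iint_{x\ne x'}\frac{|u-u'|^p}{|x-x'|^\alpha}\dd\rho_s\dd\rho_s'\dd s\le\int|u_0|^2\dd\rho_0 .
\]
We speak of \emph{energy equality} if the two sides are equal.
\item For all scalar $\varphi$ and vector-valued $\phi$ in $C^1_c([0,\infty)\times\R^d)$,
\begin{gather*}
\int\varphi(0)\dd\rho_0+\int_0^\infty\!\!\int(\partial_t+u\cdot\nabla)\varphi\dd\rho_t\dd t=0,\\
\int u_0\cdot\phi(0)\dd\rho_0+\int_0^\infty\!\!\int u\cdot(\partial_t+u\cdot\nabla)\phi\dd\rho_t\dd t
=\frac12\int_0^\infty\!\!\iint_{x\ne x'}\Gamma(x-x',u-u')\cdot(\phi-\phi')\dd\rho_t\dd\rho_t'\dd t,
\end{gather*}
with all integrals absolutely convergent.
\end{enumerate}
\end{definition}

Multiplying lengths and times by $L$ and masses by $L^{\alpha-1}$ preserves \eqref{e:macro}, as well as \eqref{e:micro} with arbitrary particle masses. It therefore suffices to prove the theorems for a datum of some total mass $M>0$, with particles of mass $M/N$.

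\subsection{Initial data}
Until Section \ref{sec:uni} we assume that $d\ge2$, $\alpha\ge2$ and $2\le p\le\alpha+2$. Let $q:=2^{-\alpha-3}$ and fix $\lambda>0$ such that
\begin{equation}\label{e:lambda}
\lambda^{1-\gamma}\le q^6\qquad\text{and, if }\alpha>d,\qquad\lambda^{(1-\gamma)(\alpha-d)}\le q^{18(d+2)}.
\end{equation}
With $I_\alpha:=\int_\R(1+s^2)^{-\alpha/2}\dd s$, define
\begin{equation}\label{e:param}
\eps_k:=q^{2k},\quad t_k:=q^{4k},\quad r_k:=\eps_k^7\lambda^kt_k,\quad
m_{k+2}:=\frac{q^k(\eps_{k+1}t_{k+1})^{\alpha-1}\lambda^{(\alpha+2-p)(k+1)-1}}{(1-q^4)I_\alpha}.
\end{equation}
Thus
\begin{equation}\label{e:mass}
m_k\simeq q^k(\eps_kt_k)^{\alpha-1}\lambda^{(\alpha+2-p)k},\qquad \vartheta:=m_{k+1}/m_k=q^{6\alpha-5}\lambda^{\alpha+2-p}\le q^7 .
\end{equation}
Let $e_k$ be the first coordinate vector of $\R^d$ for even $k$ and the second one for odd $k$. Put
\[
\bar x_k:=\sum_{l\ge k}\lambda^lt_l(\eps_le_{l+1}-e_l),\qquad\bar v_k:=\sum_{l\ge k}\lambda^le_l .
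\]
Let $\beta(a):=c\exp(-1/(1-|a|^2))$ on $B$, extended by zero and normalised by $\int\beta=1$. Let $\zeta\in C_c^\infty(B)$ be radial, with $0\le\zeta\le1$ and $\zeta=1$ on $\frac12B$. Our datum is
\begin{equation}\label{e:data}
\rho_0(x):=\sum_{k\ge k_0}\frac{m_k}{r_k^d}\,\beta\Big(\frac{x-\bar x_k}{r_k}\Big),\qquad
u_0(x):=\sum_{k\ge k_0}\bar v_k\,\zeta\Big(\frac{4(x-\bar x_k)}{\lambda^kt_k}\Big).
\end{equation}
In case (2) of Theorem \ref{t:nonunique} we replace $\rho_0$ by $\sum_{k\ge k_0}m_k\delta_{\bar x_k}$. Since $0.9\le|\bar x_k|/(\lambda^kt_k)\le1.1$, the terms of each sum have disjoint supports, which accumulate only at the origin. Moreover $u_0=\bar v_k$ on $\bar x_k+r_k\overline B$. The $k$th term of $u_0$ has $C^\gamma$ norm $\lesssim\lambda^{(1-\gamma)k}t_k^{-1}\le q^{2k}$, so $u_0\in C_c^\gamma$.

\subsection{Cluster systems}
In the next definition, different clusters interact through $\Gamma$, while the alignment within a cluster is arbitrary.

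\begin{definition}\label{d:cluster}
Let $n\ge k_0+2$. For $k_0\le k\le n$ let $M_k\in[0,2m_k]$, and let $\pi_k$ be a probability measure with support $S_k\subset\overline B$. A \emph{cluster system} on $[0,T)$ is a family $X_k,V_k\in C^1([0,T);C(S_k;\R^d))$, with the sets $X_k(t,S_k)$ pairwise disjoint, such that
\begin{equation}\label{e:cluster}
\left\{\begin{array}{l}
\partial_tX_k=V_k,\qquad X_k(0,a)=\bar x_k+r_ka,\qquad V_k(0,a)=\bar v_k,\\[2pt]
\displaystyle\partial_tV_k(a)=\int K_k(t,a,b)\big(V_k(b)-V_k(a)\big)\dd\pi_k(b)+\sum_{j\ne k}G_j\big(t,X_k(a),V_k(a)\big).
\end{array}\right.
\end{equation}
Here $K_k\ge0$ is Borel, locally bounded and symmetric in $(a,b)$, and
\[
G_j(t,x,v):=M_j\int\Gamma\big(X_j(t,b)-x,V_j(t,b)-v\big)\dd\pi_j(b).
\]
\end{definition}

We denote by $x_k,v_k$ the $\pi_k$-averages of $X_k,V_k$, and by $D_k,E_k$ the diameters of their ranges. For $k<n$ we set
\[
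z_k:=x_k-x_{k+1},\qquad J_k:=\frac{|z_k(t_k)|}{\lambda^k\eps_kt_k}.
\]
The numbers $J_k$ will distinguish the solutions. To read them off from the density we need the following observation.

\begin{lem}\label{l:decomp}
Given numbers $R_k>0$, a measure has at most one decomposition $\sum_{k\ge k_0}\rho^k$ into nonnegative measures such that
\[
\tfrac12m_k\le\rho^k(\R^d)\le2m_k,\qquad\operatorname{diam}\spt\rho^k\le R_k,\qquad\operatorname{dist}(\spt\rho^k,\spt\rho^j)\ge2R_k\quad\text{for }j>k .
\]
\end{lem}

\begin{proof}
Suppose that two decompositions agree at all indices below $k$, and let $\nu$ be their common remainder. Both $k$th terms are restrictions of $\nu$ to their supports. By \eqref{e:mass} each carries more than half of the mass of $\nu$, so the two supports share a point $x$. Hence both terms equal the restriction of $\nu$ to $x+R_k\overline B$.
\end{proof}

\section{Cascade of near-collisions}\label{sec:cascade}

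We first show that the clusters stay small and move almost freely relative to one another. Introduce the functions of time
\begin{gather*}
\sigma_k:=|t-t_k|+\eps_kt_k,\qquad\hat\sigma_k:=\min\{\sigma_{k-1},\sigma_k\},\qquad R_k:=\eps_k^2\lambda^k(t+t_k),\\
g_k:=\frac{q^k(\eps_kt_k)^{\alpha-1}}{\sigma_k^\alpha},\qquad h_k:=\frac{q^k(\eps_kt_k)^{\alpha-1}}{(t+t_k)^\alpha},\qquad H_k:=g_{k-1}+g_k+\sum_{l=k_0}^kh_l .
\end{gather*}
The function $g_k$ will measure the interaction of the neighbours $k$ and $k+1$. The function $h_k$ will measure the interaction of cluster $k$ with the clusters $j\ge k+2$. We have
\begin{equation}\label{e:sigma}
\tfrac12\eps_k(t+t_k)\le\hat\sigma_k\le\sigma_k\le2(t+t_k).
\end{equation}
Since $\alpha\ge2$, we also have $h_l\le q^{3l}/(t+t_l)\le q^{-l}$ and $\int_0^\infty h_l\le q^{3l}$, while $g_{k-1}\lesssim h_{k-1}$ on $[0,2t_k]$. Hence
\begin{equation}\label{e:rates}
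\int_0^\infty g_k\dd t\lesssim q^k,\qquad\int_0^\infty H_k\dd t=o(1),\qquad H_k\lesssim\frac1{\hat\sigma_k},\qquad H_k-g_k\lesssim q^{-k}\ \text{ on }[0,2t_k].
\end{equation}

\begin{prop}[Uniform separation]\label{p:apriori}
If $k_0$ is large, then every cluster system satisfies on $[0,T)$
\begin{equation}\label{e:boot}
|\dot z_k-\lambda^ke_k|\le\lambda^{k+2},\quad|z_k|\ge\tfrac14\lambda^k\sigma_k\quad(k<n),\qquad E_k\le\eps_k^2\lambda^k\quad(k\le n).
\end{equation}
Moreover $D_k\le R_k$. For $j>k$, the velocities in clusters $k$ and $j$ differ by $O(\lambda^k)$, and the distance between these clusters is $\gtrsim\lambda^k\sigma_k$ and at least $2R_k$.
\end{prop}

\begin{proof}
The inequalities \eqref{e:boot} are strict at $t=0$. We assume them on $[0,T']$ and prove that they are strict there. By continuity they then hold on $[0,T)$. Terms that refer to absent clusters are to be omitted.

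\step{1}{Geometry.} We have $z_k(0)=\lambda^kt_k(\eps_ke_{k+1}-e_k)+O(r_k)$ and $D_k(0)\le2r_k$. Integrating \eqref{e:boot} gives
\begin{equation}\label{e:free}
|z_k-\lambda^k(t-t_k)e_k|\le\lambda^{k+2}(t+t_k),\qquad D_k\le R_k .
\end{equation}
Consider the convex subsets of phase space
\[
Q_k:=(x_k+R_k\overline B)\times(v_k+\eps_k^2\lambda^k\overline B),\qquad
\mathcal Q_k:=\big(x_k+2\lambda^k(t+t_k)\overline B\big)\times(v_k+2\lambda^k\overline B).
\]
Cluster $k$ lies in $Q_k$. Summing geometric series, we see that $Q_j\subset\mathcal Q_k$ for all $j\ge k$. Let $\operatorname{dist}_x$ denote the distance between projections on the position variable. By \eqref{e:sigma} we have $R_k\le2\eps_k\lambda^k\sigma_k$, so
\begin{equation}\label{e:near}
\operatorname{dist}_x(Q_k,Q_{k+1})\ge\tfrac18\lambda^k\sigma_k .
\end{equation}
Next, $e_k\perp e_{k+1}$ and $\max\{|t-t_k|,|t-t_{k+1}|\}\ge\frac15(t+t_k)$. Hence \eqref{e:free} yields $|z_k+z_{k+1}|\ge(\frac15-2\lambda)\lambda^{k+1}(t+t_k)$, and therefore
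\begin{equation}\label{e:far}
\operatorname{dist}_x(Q_k,\mathcal Q_{k+2})\ge(\tfrac15-5\lambda)\lambda^{k+1}(t+t_k)\gtrsim\lambda^k(t+t_k).
\end{equation}
This proves that the last assertions of the proposition follow from \eqref{e:boot}.

\step{2}{Forces.} As $p\ge2$, the function $\Gamma$ is $C^1$ for $z\ne0$, with $|\nabla_z\Gamma|\lesssim|z|^{-\alpha-1}|w|^{p-1}$ and $|\nabla_w\Gamma|\lesssim|z|^{-\alpha}|w|^{p-2}$. Velocities in $\mathcal Q_l\cup\mathcal Q_{l+2}$ differ by $O(\lambda^l)$, and $\sum_{j\ge l}M_j\lesssim m_l$. Thus \eqref{e:mass}, \eqref{e:near} and \eqref{e:far} give
\begin{align}
\lambda^{-l}|G|+|\nabla_vG|+(t+t_l)|\nabla_xG|&\lesssim h_l&&\text{for $G=G_l$ on $\mathcal Q_{l+2}$ and $G=\textstyle\sum_{j\ge l+2}G_j$ on $Q_l$},\label{e:Gfar}\\
\lambda^{-l}|G|+|\nabla_vG|+\sigma_l|\nabla_xG|&\lesssim g_l&&\text{for $G=G_l$ on $Q_{l+1}$ and $G=G_{l+1}$ on $Q_l$}.\label{e:Gnear}
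\end{align}
In particular, the total field $G^k:=\sum_{j\ne k}G_j$ acting on cluster $k$ satisfies
\begin{equation}\label{e:Gtot}
|G^k|+|\nabla_vG^k|+\hat\sigma_k|\nabla_xG^k|\lesssim H_k\qquad\text{on }Q_k .
\end{equation}

\step{3}{Motion of the centres.} Let $\langle\cdot\rangle_k$ denote the average over cluster $k$. The internal forces have zero average, because $K_k$ is symmetric. Hence $\ddot z_k=\langle G^k\rangle_k-\langle G^{k+1}\rangle_{k+1}$.

For $l\le k-2$, both $Q_k$ and $Q_{k+1}$ lie in the convex set $\mathcal Q_{l+2}$. The mean value theorem and \eqref{e:Gfar} then give
\[
|\langle G_l\rangle_k-\langle G_l\rangle_{k+1}|\lesssim h_l\Big(\lambda^k+\lambda^k\frac{t+t_k}{t+t_l}\Big)\lesssim\lambda^kh_l .
\]
We bound the remaining terms one by one by \eqref{e:Gfar} and \eqref{e:Gnear}, using $h_{k+1}\lesssim h_k$. This gives
\begin{equation}\label{e:zdd}
\ddot z_k=-\langle G_{k+2}\rangle_{k+1}+O(\lambda^kH_k),\qquad|\langle G_{k+2}\rangle_{k+1}|\lesssim\lambda^kg_{k+1}.
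\end{equation}
By \eqref{e:rates} it follows that $\dot z_k=\lambda^k(e_k+o(1))$ for all $k<n$, which improves the first inequality in \eqref{e:boot}.

We can now identify the main term in \eqref{e:zdd}. We have $D_{k+1}+D_{k+2}=o(1)|z_{k+1}|$, and the relative velocity of any two points of clusters $k+1$ and $k+2$ is $\lambda^{k+1}(e_{k+1}+o(1))$. Therefore $-\langle G_{k+2}\rangle_{k+1}=\lambda^k\ddot P_k\,(e_{k+1}+o(1))$, where
\begin{equation}\label{e:P}
P_k(t):=M_{k+2}\lambda^{(k+1)(p-1)-k}\int_0^t\frac{t-s}{|z_{k+1}(s)|^\alpha}\dd s\ge0,\qquad P_{n-1}:=0 .
\end{equation}
Note that $0\le\ddot P_k\lesssim g_{k+1}$, so that $0\le\dot P_k\lesssim q^k$.

Let $t\le2t_k$. We use $t-s\le\sigma_k(t)+\sigma_k(s)$ and $\sigma_kg_k\le q^k\eps_kt_k/\sigma_k$, together with \eqref{e:rates}, to get
\[
\int_0^t(t-s)H_k(s)\dd s\lesssim q^{-k}t_k^2+q^k\sigma_k(t)+q^k\eps_kt_k\int_0^{2t_k}\frac{\dd s}{\sigma_k(s)}\lesssim kq^k\sigma_k(t).
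\]
Integrating \eqref{e:zdd} twice, we obtain
\begin{equation}\label{e:expansion}
\lambda^{-k}z_k=(t-t_k)e_k+(\eps_kt_k+P_k)e_{k+1}+o(1)(\sigma_k+P_k)\qquad\text{for }t\le2t_k .
\end{equation}
Since $P_k\ge0$ and $e_k\perp e_{k+1}$, this implies $|z_k|\ge\frac12\lambda^k\sigma_k$ for $t\le2t_k$. For $t\ge2t_k$ the same bound follows from \eqref{e:free}. The second inequality in \eqref{e:boot} is improved.

\step{4}{Diameters.} At a pair of labels that realises $E_k$, the internal force does not increase the distance between the two velocities, because $K_k\ge0$. By \eqref{e:Gtot}, the locally Lipschitz functions $D_k,E_k$ therefore satisfy, almost everywhere, the following differential inequalities of the type used in \cite{HL}:
\[
\dot D_k\le E_k,\qquad\dot E_k\lesssim H_k(E_k+D_k/\hat\sigma_k).
\]
For $\Lambda:=\max\{E_k,D_k/\hat\sigma_k\}$ they give
\[
\dot\Lambda\le\Big(CH_k+\frac{1-\frac{\dd}{\dd t}\hat\sigma_k}{\hat\sigma_k}\Big)\Lambda,\qquad\Lambda(0)\le\frac{2r_k}{t_k}=2\eps_k^7\lambda^k .
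\]
The function $\hat\sigma_k$ has slope $1$ except on two intervals, which end at $t_k$ and $t_{k-1}$. On each of them it has slope $-1$ and decreases by a factor of at most $2/\eps_k$. Gr\"onwall's lemma yields $\Lambda\lesssim\eps_k^{-4}\Lambda(0)\lesssim\eps_k^3\lambda^k$. This improves the last inequality in \eqref{e:boot}.
\end{proof}

The next proposition is the source of non-uniqueness. The last cluster, however small, decides the outcome of every fly-by.

\begin{prop}[Alternation]\label{p:alt}
Consider a cluster system on $[0,\infty)$ with $\frac12m_k\le M_k\le2m_k$ for all $k<n$.
\begin{enumerate}[label=(\roman*)]
\item If $M_n\ge\frac12m_n$, then for $k_0\le k<n$ we have $J_k\le3$ when $n-k$ is odd, and $J_k\ge4$ when $n-k$ is even.
\item If $M_n=0$, then the same holds for $k_0\le k<n-1$, with odd and even exchanged.
\end{enumerate}
\end{prop}

\begin{proof}
Put $y_k:=1+P_k(t_k)/(\eps_kt_k)$. Since $0\le\dot P_k\lesssim q^k$, we have $\eps_ky_k=o(1)$, and \eqref{e:expansion} gives
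\begin{equation}\label{e:line}
|z_k(t)|=(1+o(1))\,\lambda^k\sqrt{(t-t_k)^2+(y_k\eps_kt_k)^2}\qquad\text{for }t\le2t_k .
\end{equation}
In particular $J_k=(1+o(1))y_k$.

Let $k\le n-2$ and evaluate the integral in \eqref{e:P} at $t=t_k$. On $[0,2t_{k+1}]$ we use \eqref{e:line} with index $k+1$. The square root is even about $t_{k+1}$, so this interval contributes
\[
(1+o(1))\,(t_k-t_{k+1})\,\lambda^{-\alpha(k+1)}I_\alpha\,(y_{k+1}\eps_{k+1}t_{k+1})^{1-\alpha}.
\]
By \eqref{e:boot}, the interval $[2t_{k+1},t_k]$ contributes $O(t_k\lambda^{-\alpha(k+1)}t_{k+1}^{1-\alpha})$, which is $o(1)$ times the previous quantity. The definition of $m_{k+2}$ in \eqref{e:param} now gives
\begin{equation}\label{e:rec}
y_k=1+(1+o(1))\,\frac{M_{k+2}}{m_{k+2}}\,q^{-k}\,y_{k+1}^{1-\alpha},\qquad y_{n-1}=1 .
\end{equation}
Whenever $M_{k+2}\ge\frac12m_{k+2}$, the coefficient of $q^{-k}y_{k+1}^{1-\alpha}$ lies in $[\frac14,4]$. Since $y_{k+1}\ge1$ and $\alpha\ge2$, we deduce
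\begin{align*}
y_{k+1}\le2\quad&\Longrightarrow\quad y_k\ge2^{-\alpha-1}q^{-k},\\
y_{k+1}\ge2^{-\alpha-1}q^{-k-1}\quad&\Longrightarrow\quad y_k\le1+2^{\alpha+3}q=2 .
\end{align*}
We conclude by downward induction, starting from $y_{n-1}=1$ in case (i) and from $y_{n-2}=1$ in case (ii).
\end{proof}

\section{Non-uniqueness of weak solutions}\label{sec:nonunique}

Fix $n\ge k_0+2$ and $\theta\in[0,1]$, and let
\begin{equation}\label{e:theta}
M_k:=m_k\quad(k<n),\qquad M_n:=\theta m_n .
\end{equation}
In case (2) of Theorem \ref{t:nonunique} we take $\pi_k=\delta_0$ and $K_k=0$. Then \eqref{e:cluster} is a finite system of ODEs. By Proposition \ref{p:apriori} its solution is global, and it depends continuously on $\theta$. Case (1) requires a regularity theory for the interior of the clusters, which we develop first.

\subsection{Regularity of the clusters}
In this subsection $p=2$, $d\le\alpha<d+2$ and $\dd\pi_k=\beta\dd a$. With $\eta:=1/n$ we regularise the internal interaction only:
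\[
\psi_\eta(z):=(|z|^2+\eta^2)^{-\alpha/2},\qquad K_k(t,a,b):=\kappa_k\,\psi_\eta\Big(\frac{X_k(t,a)-X_k(t,b)}{r_k}\Big),\qquad\kappa_k:=\frac{m_k}{r_k^\alpha}.
\]
By \eqref{e:param} and \eqref{e:mass}, the internal damping is very strong:
\begin{equation}\label{e:kappa}
\kappa_k\gtrsim\eps_k^{-12}t_k^{-1}.
\end{equation}
Write $X_k=x_k+r_k(a+Y_k)$ and $V_k=v_k+r_kU_k$. Then $Y_k$ and $U_k$ vanish at $t=0$, have zero $\beta$-average, and satisfy
\begin{equation}\label{e:U}
\partial_tY_k=U_k,\qquad\partial_tU_k=\kappa_k\mathcal L_{Y_k}U_k+F_k,
\end{equation}
where $F_k:=r_k^{-1}\big(G^k(t,X_k,V_k)-\langle G^k\rangle_k\big)$ and
\[
\mathcal L_YU(a):=\int_B\psi_\eta\big(a-b+Y(a)-Y(b)\big)\big(U(b)-U(a)\big)\beta(b)\dd b .
\]
Let $\ell:=d+3$, so that $H^\ell(B)\subset C^3(\overline B)$, and let $\|\cdot\|_j$ be the norm of $H^j(B)$. Define
\[
[f]^2:=\iint_{B\times B}\psi_\eta(a-b)\frac{\beta(a)+\beta(b)}2|f(a)-f(b)|^2\dd a\dd b,\qquad
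\tn U^2:=\|U\|_\ell^2+\sum_{|\nu|=\ell}[\partial^\nu U]^2 .
\]
Although $\beta$ vanishes on $\partial B$, the operator $\mathcal L_Y$ is coercive in an unweighted norm.

\begin{lem}\label{l:coercive}
There exist $A,c,c_1>0$, depending only on $d$ and $\alpha$, such that the scalar product
\[
(U,\tilde U):=\sum_{|\nu|=\ell}\int_B\partial^\nu U\cdot\partial^\nu\tilde U\dd a+A\int_BU\cdot\tilde U\beta\dd a
\]
is equivalent to that of $H^\ell(B)$ and has the following property. If $\eta\in(0,1]$, $\tn Y\le c_1$ and $\int U\beta=0$, then $\|Y\|_{C^1}\le\frac12$ and
\[
(\mathcal L_YU,U)\le-c\,\tn U^2 .
\]
\end{lem}

The proof is given in the Appendix.

\begin{prop}[Global regularity]\label{p:reg}
If $k_0$ is large, then for all $n$ and $\theta$ the cluster system above has a unique global solution in $H^\ell(B)$. It depends continuously on $\theta$, and
\begin{equation}\label{e:reg}
\|Y_k(t)\|_\ell\lesssim\eps_k^{10},\qquad\|U_k(t)\|_\ell\lesssim\frac{\eps_k^4}{t+t_k}\qquad\text{for all }t\ge0 .
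\end{equation}
\end{prop}

\begin{proof}
Since $\eta>0$, the system is an ODE in a finite product of copies of $H^\ell(B)$. Its right-hand side is bounded and Lipschitz on bounded sets on which the clusters are uniformly separated. Proposition \ref{p:apriori} provides the separation, and \eqref{e:Gtot} bounds the centres. It therefore suffices to prove \eqref{e:reg} on the interval of existence. We do so under the bootstrap assumption $\tn{Y_k}\le c_1$.

For $p=2$ the field $G^k$ is affine in $v$, so we can write
\[
G^k(t,x_k+r_k\xi,v_k+r_kw)=G^k(t,x_k,v_k)+r_k\big(\mathsf a(t,\xi)-\mathsf b(t,\xi)w\big),\qquad\mathsf a(t,0)=0 .
\]
Let $|\xi|\le2$. As $2r_k\le R_k$, the point $x_k+r_k\xi$ lies at distance $\gtrsim\lambda^k\hat\sigma_k\ge r_k$ from all other clusters, by \eqref{e:near} and \eqref{e:far}. Further derivatives in $\xi$ therefore do not worsen the bounds that led to \eqref{e:Gtot}. On $\{|\xi|\le2\}$ we thus have $\|\mathsf a\|_{C^\ell}\lesssim H_k/\hat\sigma_k$ and $\|\mathsf b\|_{C^\ell}\lesssim H_k$. We substitute $\xi=a+Y_k$ and $w=U_k$. The composition and product estimates in $H^\ell(B)$, with \eqref{e:sigma} and \eqref{e:rates}, give
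\[
\|F_k\|_\ell\lesssim\frac1{\eps_k^2(t+t_k)^2}+\frac{\|U_k\|_\ell}{\eps_kt_k}.
\]
Take the scalar product of \eqref{e:U} with $U_k$ and apply Lemma \ref{l:coercive}. By \eqref{e:kappa} the term containing $\|U_k\|_\ell^2/(\eps_kt_k)$ is absorbed, and Young's inequality yields
\[
\frac{\dd}{\dd t}(U_k,U_k)+c\kappa_k\tn{U_k}^2\lesssim\kappa_k^{-1}\eps_k^{-4}(t+t_k)^{-4}.
\]
Multiply by $(t+t_k)^2$ and integrate. The derivative of this weight is absorbed as well, since $1/t_k=o(1)\kappa_k$. Hence
\[
(t+t_k)^2\|U_k(t)\|_\ell^2+\kappa_k\int_0^t(s+t_k)^2\tn{U_k}^2\dd s\lesssim\kappa_k^{-1}\eps_k^{-4}t_k^{-1}\lesssim\eps_k^8 .
\]
By the Cauchy-Schwarz inequality, $\tn{Y_k(t)}\le\int_0^t\tn{U_k}\dd s\lesssim\eps_k^4(\kappa_kt_k)^{-1/2}\lesssim\eps_k^{10}$. This closes the bootstrap and proves \eqref{e:reg}.
\end{proof}

\subsection{Construction of the solutions}

\begin{proof}[Proof of Theorem \ref{t:nonunique}]
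We treat the two cases together, with $Y_k=U_k=0$ in case (2). Consider any sequence of the cluster systems above with $n\to\infty$ and arbitrary $\theta=\theta_n\in[0,1]$.

\step{1}{Compactness.} By \eqref{e:Gtot} we have $|\dot v_k|\lesssim H_k$. The velocities are therefore uniformly bounded, and for fixed $k$ the functions $x_k,v_k$ are equi-Lipschitz. In case (1), $Y_k$ and $U_k$ are bounded in $H^\ell(B)$. For smooth $\xi$, symmetrisation and $\alpha<d+2$ give
\[
\Big|\int\mathcal L_{Y_k}U_k\cdot\xi\,\beta\dd a\Big|\lesssim\|\nabla U_k\|_\infty\|\nabla\xi\|_\infty .
\]
Thus $t\mapsto\int U_k\cdot\xi\beta\dd a$ is equi-Lipschitz as well. By the Arzel\`a-Ascoli theorem and a diagonal argument, along a subsequence each $X_k$ and $V_k$ converges locally uniformly in time, with values in $C^2(\overline B)$ in case (1). The limits, denoted by the same letters, inherit the bounds of Propositions \ref{p:apriori} and \ref{p:reg}. In particular the maps $X_k(t,\cdot)$ are injective and have disjoint ranges. We may therefore define
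\[
\rho_t:=\sum_{k\ge k_0}m_k\,X_k(t,\cdot)_\#\pi_k,\qquad u\big(t,X_k(t,a)\big):=V_k(t,a).
\]
This pair is narrowly continuous in time and attains the datum.

\step{2}{The equations and the energy equality.} Let $\Theta(t,x,v)$ be one of $\varphi(t,x)$, $v\cdot\phi(t,x)$ and $|v|^2$. For the approximate systems,
\[
\frac{\dd}{\dd t}\sum_kM_k\langle\Theta\rangle_k=\sum_kM_k\langle\partial_t\Theta+v\cdot\nabla_x\Theta\rangle_k-\frac12\sum_{k,j}\iint I_{kj}\dd\pi_k(a)\dd\pi_j(b).
\]
For $j\ne k$ the integrand is
\[
I_{kj}=M_kM_j\,\Gamma\big(X_k(a)-X_j(b),V_k(a)-V_j(b)\big)\cdot\big(\nabla_v\Theta(t,X_k(a),V_k(a))-\nabla_v\Theta(t,X_j(b),V_j(b))\big).
\]
For $j=k$, the factor $M_kM_j\Gamma$ is replaced by $M_kK_k\,(V_k(a)-V_k(b))$. With constants that also depend on the test function, Proposition \ref{p:apriori} gives $|I_{kj}|=|I_{jk}|\lesssim m_j\lambda^kg_k$ for $k<j$. In case (2) we have $I_{kk}=0$. In case (1), \eqref{e:reg} and $\lambda\le q^6$ give
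\[
|I_{kk}|\lesssim m_k^2r_k^{2-\alpha}t_k^{-2}|a-b|^{2-\alpha}\lesssim q^k|a-b|^{2-\alpha}.
\]
These majorants do not depend on $n$, and their sum is integrable over bounded time intervals. We integrate in time and pass to the limit by dominated convergence. As $\eta=1/n\to0$, the regularised kernel converges to the singular one for $a\ne b$. The three choices of $\Theta$ yield the continuity equation, the momentum equation, and the energy equality for every $t$.

\step{3}{Regularity.} Between clusters $k<j$, velocities differ by $O(\lambda^k)$ and the distance is $\gtrsim\lambda^k\sigma_k(t)\ge\lambda^k\eps_kt_k$. Within cluster $k$, the Lipschitz constant of $u$ is $\lesssim1/(t+t_k)$ and the diameter is $\lesssim r_k$. The $C^\gamma$ difference quotients of $u$ are therefore $\lesssim(\lambda^{1-\gamma}q^{-6})^k\le1$, by \eqref{e:lambda}. For fixed $t>0$ the Lipschitz quotients are bounded too, since $\inf_k\sigma_k(t)>0$. These bounds extend by continuity to the accumulation point of the clusters.

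In case (1), cluster $k$ has density $m_kr_k^{-d}f_k((x-x_k)/r_k)$, where
\[
f_k=\big(\beta/\det(I+\nabla Y_k)\big)\circ(\mathrm{id}+Y_k)^{-1},
\]
extended by zero, is bounded in $C^2(\R^d)$. If $\alpha>d$, the $C^{\gamma(\alpha-d)}$ norm of this density is $\lesssim m_kr_k^{-d-\gamma(\alpha-d)}\lesssim q^{7k}$, by \eqref{e:lambda} and \eqref{e:mass}. Summing over $k$ proves (iv).

\step{4}{The solutions are distinct.} By Lemma \ref{l:decomp}, the density $\rho_{t_k}$ determines the centres of the clusters at time $t_k$, and hence the number $J_k$ of the limit.

Take $\theta_n=1$ and let $n\to\infty$, once through even and once through odd integers. By Proposition \ref{p:alt}, for every $k$ one of the two limits has $J_k\le3$ and the other has $J_k\ge4$. This proves (iii).

Finally, fix $s\in[3,4]$. For each $n$, the number $J_{k_0}$ depends continuously on $\theta$. By Proposition \ref{p:alt} it is at most $3$ at one end of $[0,1]$ and at least $4$ at the other. Choose $\theta_n$ such that $J_{k_0}=s$. The limit is a solution with $J_{k_0}=s$, and different values of $s$ give different solutions.
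\end{proof}

\section{Micro- to macroscopic mean-field limit}\label{sec:mf}

\subsection{Loss of chaos}

\begin{proof}[Proof of Theorem \ref{t:chaos}]
We use the datum \eqref{e:data}, of total mass $M$, and put $\bar m_k:=m_k/M$. Let $N_k$ be the number of particles that start in the $k$th bump. Almost surely the initial positions are distinct, so the particle system has a global solution without collisions. Consider the events
\[
\mathcal A_n:=\big\{\tfrac12N\bar m_k\le N_k\le2N\bar m_k\ \text{ for }k_0\le k\le n,\quad N_k=0\ \text{ for }k>n\big\}.
\]
On $\mathcal A_n$ the particles form a cluster system. Indeed, we take $M_k=MN_k/N$, let $\pi_k$ be the empirical measure of the rescaled initial positions in the $k$th bump, and put
\[
K_k(t,a,b)=M_k|X_k(a)-X_k(b)|^{-\alpha}|V_k(a)-V_k(b)|^{p-2}\quad(a\ne b),\qquad K_k(t,a,a)=0 .
\]
Proposition \ref{p:alt}(i) applies to this system.

\step{1}{Both parities occur.} Let $n_N$ be the largest index with $N\bar m_{n_N}\ge16$, so that $n_N\to\infty$. We claim that for large $N$
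\begin{equation}\label{e:prob}
\mathbb P(\mathcal A_n)\ge\tfrac12e^{-64/\vartheta}\qquad\text{for both }n=n_N\text{ and }n=n_N-1 .
\end{equation}
The tail $\tau:=\sum_{k>n}\bar m_k$ satisfies $\tau\le2\bar m_{n_N}\le32/(\vartheta N)$. Hence, with probability $(1-\tau)^N\ge e^{-64/\vartheta}$, no particle starts in a bump with $k>n$. Conditionally on this, each $N_k$ with $k\le n$ is binomial, with mean between $N\bar m_k$ and $\frac54N\bar m_k$. By Chebyshev's inequality, the conditional probability that some $N_k$ differs from its mean by more than half of that mean is at most
\[
\sum_{k\le n}\frac4{N\bar m_k}\le\frac8{N\bar m_n}\le\frac12 .
\]
This proves \eqref{e:prob}.

\step{2}{Conclusion.} Fix $k$, and suppose that along a subsequence $\rho^N_{t_k}$ converges in probability to a deterministic measure $\rho$. By \eqref{e:prob} and Proposition \ref{p:alt}, we can choose two sequences of realisations in $\mathcal A_{n_N}\cup\mathcal A_{n_N-1}$, one with $J_k\le3$ and one with $J_k\ge4$, such that $\rho^N_{t_k}\to\rho$ along both. The supports are uniformly bounded. After a diagonal extraction, the spatial distribution of each individual cluster at time $t_k$ converges along both sequences.

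Since $M_l\le2m_l$, the limits of the clusters add up to $\rho$. By Proposition \ref{p:apriori}, they form two decompositions of $\rho$ as in Lemma \ref{l:decomp}, with the numbers $R_l(t_k)$. The two decompositions must coincide, and so must their centres of mass. This contradicts the fact that $J_k\le3$ for one and $J_k\ge4$ for the other.
\end{proof}

\begin{rem}
Suppose that $d\le\alpha<p\le\alpha+2$. The argument of \cite[Section 5]{CFP} applies to any sequence of particle solutions with bounded, non-collisional data whose empirical measures converge to $\rho_0\otimes\delta_{u_0}$. It gives a subsequence along which $\rho^N$ converges, uniformly on $[0,T]$, to the density of a weak solution. By \eqref{e:prob} and the law of large numbers, we can choose two such sequences with $J_k\le3$ and $J_k\ge4$ respectively. Thus the mean-field construction of \cite{CFP} itself produces different weak solutions from the absolutely continuous datum \eqref{e:data}.
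\end{rem}

\subsection{Optimality: unidirectional velocities}\label{sec:uni}
For linear coupling and a single direction of motion, the velocity equation can be integrated once and becomes a gradient flow. This structure is well known, see \cite{LT,AL,PP}. It excludes the behaviour of Theorem \ref{t:chaos} regardless of the strength of the singularity.

\begin{prop}\label{p:uni}
Let $d\ge1$, $p=2$ and $\alpha\ge1$. Let $\rho_0\in\mathcal P(\R^d)$ be non-atomic and compactly supported, and let $u_0=\omega e$ for a bounded Borel function $\omega$ and a unit vector $e$. If the $x_i(0)$ are independent with law $\rho_0$ and $v_i(0)=u_0(x_i(0))$, then for every $t\ge0$ the measure $\rho^N_t$ converges in probability to a deterministic limit.
\end{prop}

\begin{proof}
For $n\in\mathbb N\cup\{\infty\}$ and $\xi\in L^2(\rho_0)$ define
\begin{gather*}
b_n(z,s):=\int_0^s(s-\tau)\min\{|z+\tau e|^{-\alpha},n\}\dd\tau\in[0,\infty],\\
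\Phi^n(\xi):=\frac12\iint b_n\big(a-a',\xi(a)-\xi(a')\big)\dd\rho_0\dd\rho_0'-\int\omega\xi\dd\rho_0 .
\end{gather*}
These functionals are convex and lower semicontinuous, vanish at $0$, and increase to $\Phi^\infty$. Such a monotone sequence converges in the sense of Mosco, and the gradient flows $\xi^n(t)$ issued from $0$ converge to $\xi^\infty(t)$ in $L^2(\rho_0)$, locally uniformly in time \cite[Chapter 3]{At}. For finite $n$ the flow $\xi^n$ solves a globally Lipschitz ODE in the space of bounded Borel functions.

Let $\Phi^n_N$, $\|\cdot\|_N$ and $(\cdot,\cdot)_N$ be the functional, norm and scalar product with $\rho_0$ replaced by $\rho_0^N$. The particles have the form $x_i(t)=x_i(0)+\xi_i(t)e$, and $|\dot\xi_i|\le\|\omega\|_\infty$ by the maximum principle. Integrating \eqref{e:micro} once gives $\dot\xi=-\nabla\Phi_N^\infty(\xi)$. For finite $n$, the restriction of $\xi^n$ to the sample satisfies $\dot\xi^n=-\nabla\Phi^n_N(\xi^n)+\mathsf r$. By independence, $\mathbb E\|\mathsf r\|_N^2\le C_n/N$ on bounded time intervals. Convexity and $\Phi_N^n\le\Phi^\infty_N$ give
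\begin{align*}
\frac12\frac{\dd}{\dd t}\|\xi-\xi^n\|_N^2&=(\dot\xi,\xi-\xi^\infty)_N+(\dot\xi,\xi^\infty-\xi^n)_N+(\dot\xi^n,\xi^n-\xi)_N\\
&\le\Phi_N^\infty(\xi^\infty)-\Phi_N^n(\xi^n)+\|\omega\|_\infty\|\xi^\infty-\xi^n\|_N+C_n\|\mathsf r\|_N .
\end{align*}
Integrate in time, take expectations and let $N\to\infty$. Since $\Phi^\infty(\xi^\infty)\le0$ is finite, we obtain
\[
\limsup_{N\to\infty}\frac12\mathbb E\|\xi(t)-\xi^n(t)\|_N^2\le\int_0^t\Big(\Phi^\infty(\xi^\infty)-\Phi^n(\xi^n)+\|\omega\|_\infty\|\xi^\infty-\xi^n\|_{L^2(\rho_0)}\Big)\dd s .
\]
By Fatou's lemma the upper limit of the right-hand side as $n\to\infty$ is nonpositive. Hence $\mathbb E\|\xi(t)-\xi^\infty(t)\|_N^2\to0$. By the law of large numbers, $\rho_t^N\to(\mathrm{id}+\xi^\infty(t)e)_\#\rho_0$ in probability.
\end{proof}

\appendix
\section{Proof of Lemma \ref{l:coercive}}

All constants here depend only on $d$ and $\alpha$, and not on $\eta$. Since $\eta>0$, by density we may assume that $U$ and $Y$ are smooth. For a function $f$ on $B$ write $\delta f:=f(b)-f(a)$ and $\bar f:=\frac12(f(a)+f(b))$, and put $h:=a-b$. Double integrals are over $B\times B$.

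Every derivative $\chi$ of $\beta$, including $\beta$ itself, satisfies $|\chi|\lesssim\beta^{1/2}$, and $\beta^{1/2}$ is Lipschitz. Hence
\begin{equation}\label{e:A1}
|\bar\chi|\lesssim\bar\beta^{1/2},\qquad|\delta\chi|\lesssim|h|,\qquad|\delta\beta|\lesssim|h|\,\bar\beta^{1/2}.
\end{equation}
Let $\varsigma:=(d+2-\alpha)/2>0$. As $B$ is convex, for $0<R\le2$ we have
\begin{equation}\label{e:A2}
\iint_{|h|\le R}\psi_\eta(h)|\delta g|^2\lesssim R^{2\varsigma}\|\nabla g\|_0^2,\qquad\iint_{|h|\le R}\psi_\eta(h)|h|^2|\bar f|^2\lesssim R^{2\varsigma}\|f\|_0^2 .
\end{equation}

Let $K(a,b)$ be smooth and symmetric, and let $\mathsf D:=\nabla_a+\nabla_b$. Fix $|\nu|=\ell$ and put $f:=\partial^\nu U$. We differentiate under the integral and integrate by parts in $b$, which turns $\partial_a^\nu$ into $\mathsf D^\nu$. No boundary terms appear, because $\beta$ vanishes to infinite order on $\partial B$. The Leibniz rule and symmetrisation in $(a,b)$ give
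\begin{equation}\label{e:A3}
\int_Bf\cdot\partial_a^\nu\Big(\int_BK\,\delta U\,\beta(b)\dd b\Big)\dd a
=\sum_{\nu_1+\nu_2+\nu_3=\nu}\frac{\nu!}{2\,\nu_1!\nu_2!\nu_3!}\iint\mathsf D^{\nu_1}K\;\delta(\partial^{\nu_3}U)\cdot\big(\bar f\,\delta\chi-\bar\chi\,\delta f\big),
\end{equation}
where $\chi=\partial^{\nu_2}\beta$.

\step{1}{The case $Y=0$.} For $R\le\frac14$, split $\psi_\eta=\psi^{\rm near}+\psi^{\rm far}$ with $\psi^{\rm near}(h):=\psi_\eta(h)\zeta(h/R)$. Let $[\cdot]_R$ be the seminorm $[\cdot]$ with $\psi^{\rm near}$ in place of $\psi_\eta$.

Apply \eqref{e:A3} to $K=\psi^{\rm near}(h)$, for which $\mathsf DK=0$. The term $\nu_3=\nu$ equals
\[
-\tfrac12[f]_R^2+\tfrac12\iint\psi^{\rm near}\,\delta f\cdot\bar f\,\delta\beta\le-\tfrac12[f]_R^2+CR^\varsigma[f]_R\|f\|_0,
\]
by \eqref{e:A1} and \eqref{e:A2}. In the other terms $|\nu_3|<\ell$, and the same estimates bound them by $CR^\varsigma\|U\|_\ell([f]_R+\|f\|_0)$. The near part thus contributes at most $-\frac14[f]_R^2+CR^\varsigma\|U\|_\ell^2$.

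The far part of $\mathcal L_0U$ is $\psi^{\rm far}*(\beta U)-(\psi^{\rm far}*\beta)U$. The derivatives of $\psi^{\rm far}$ are bounded by constants $C_R$, and $\psi^{\rm far}*\beta\ge c_0>0$ on $B$, with $c_0$ independent of $R$ and $\eta$. The far part therefore contributes at most $-c_0\|f\|_0^2+C_R\|U\|_{\ell-1}\|U\|_\ell$.

Sum over $|\nu|=\ell$ and fix $R$ small. Since $[f]^2\le[f]_R^2+C_R\|f\|_0^2$, we obtain
\begin{equation}\label{e:A4}
\sum_{|\nu|=\ell}\int_B\partial^\nu U\cdot\partial^\nu\mathcal L_0U\le-c_2\tn U^2+C\|U\|_{\ell-1}^2
\end{equation}
for some $c_2>0$.

\step{2}{Perturbation.} Take $c_1\le1$ so small that $\|Y\|_{C^1}\le\frac12$. Apply \eqref{e:A3} to $K=\psi_\eta(h-\delta Y)-\psi_\eta(h)$, the kernel of $\mathcal L_Y-\mathcal L_0$. We have $|\nabla^r\psi_\eta(z)|\lesssim|h|^{-r}\psi_\eta(h)$ whenever $|z-h|\le|h|/2$ and $r\le\ell$. We use the chain rule if $\nu_1\ne0$ and the mean value theorem if $\nu_1=0$. In both cases $|\mathsf D^{\nu_1}K|\,|\delta\partial^{\nu_3}U|$ is bounded by a finite sum of terms
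\[
C\,\psi_\eta(h)\,|h|^{-r}\,|\delta\partial^{\nu_3}U|\prod_{i=1}^r|\delta\partial^{\mu_i}Y|,\qquad r\ge1,\quad\sum_i|\mu_i|=|\nu_1| .
\]
Among these $r+1$ differences, let $\delta g$ be one with the most derivatives. Each of the others carries at most $\ell/2$ derivatives. As $\ell>d+2$, Sobolev embedding bounds it by $C|h|\,\|Y\|_\ell$ or $C|h|\,\|U\|_\ell$. Up to a product of $r$ such norms, it remains to estimate
\[
\mathcal I:=\iint\psi_\eta(h)\,|\delta g|\big(|\bar f|\,|\delta\chi|+|\bar\chi|\,|\delta f|\big).
\]
If $g$ carries fewer than $\ell$ derivatives, then \eqref{e:A1} and \eqref{e:A2} give $\mathcal I\lesssim\|\nabla g\|_0(\|f\|_0+[f])$. If it carries $\ell$ derivatives, then $\nu_2=0$ and $\chi=\beta$. The last bound in \eqref{e:A1} then gives $\mathcal I\lesssim[g](\|f\|_0+[f])$. Every term contains at least one factor of $Y$, so
\begin{equation}\label{e:A5}
\Big|\sum_{|\nu|=\ell}\int_B\partial^\nu U\cdot\partial^\nu(\mathcal L_Y-\mathcal L_0)U\Big|\lesssim\tn Y\,\tn U^2 .
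\end{equation}

\step{3}{Lower-order terms.} The embedding $H^\ell(B)\subset H^{\ell-1}(B)$ is compact, and $H^{\ell-1}(B)$ embeds injectively in $L^2(\beta\dd a)$ because $\beta>0$ on $B$. By Ehrling's lemma, for every $\eps>0$,
\begin{equation}\label{e:A6}
\|U\|_{\ell-1}^2\le\eps\|U\|_\ell^2+C_\eps\int_B|U|^2\beta .
\end{equation}
This proves the equivalence of the scalar products for every $A>0$. Finally, $\psi_\eta(h-\delta Y)\ge10^{-\alpha/2}$ and $\int U\beta=0$, so
\[
\int_B\mathcal L_YU\cdot U\beta=-\frac12\iint\psi_\eta(h-\delta Y)|\delta U|^2\beta(a)\beta(b)\le-10^{-\alpha/2}\int_B|U|^2\beta .
\]
We combine this with \eqref{e:A4}--\eqref{e:A6}, choosing first $c_1$ and $\eps$ small and then $A$ large. The lemma follows with $c=c_2/2$. \qed

\end{document}
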